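\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{{\mathbf R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
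\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\pt}{\operatorname{pt}}

\title[Shifting numbers and quasimorphisms for surfaces]
{Shifting numbers and quasimorphisms for derived categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Filip asked whether the autoequivalence group of a triangulated category carries a quasimorphism lying between the lower and upper shifting numbers. We prove that it does for the derived category of every smooth complex projective surface, including K3 surfaces of any Picard rank. We also show that the shifting number itself need not be a quasimorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A real function $\phi$ on a group is a {\it quasimorphism} if its {\it defect}
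$$\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$$
is finite. It is {\it homogeneous} if $\phi(g^n)=n\phi(g)$ for all $n\in\bbZ$. The basic example is Poincar\'e's translation number $\lim f^n(0)/n$, defined on the homeomorphisms of the line which commute with $x\mapsto x+1$.

This paper is about the analogous function for autoequivalences, with the shift functor in place of the unit translation.

Let $X$ be a connected smooth complex projective variety. Let $D^b(X)$ be its bounded derived category of coherent sheaves and $G$ a split generator. For $E\neq0$ denote by $\epsilon^-(E)$ and $\epsilon^+(E)$ the least and the greatest $k$ with $\Hom(G,E[-k])\ne0$. The {\it lower} and {\it upper shifting numbers} of $\Phi\in\Aut D^b(X)$ are
$$\tau^\pm(\Phi)=\lim_{n\to\infty}\frac{\epsilon^\pm(\Phi^nG)}{n}.$$
The limits exist and do not depend on $G$ \cite{EL},\cite{FF}. The average $\tau=(\tau^++\tau^-)/2$ is called the {\it shifting number}.

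In the introduction to \cite{FF} Fan and Filip ask when $\tau$ is a quasimorphism. More generally, they ask whether some quasimorphism $\phi$ satisfies $\tau^-\le\phi\le\tau^+$. Our main result answers the latter question for all surfaces.

\begin{theo}\label{main}
Let $X$ be a smooth complex projective surface. There is a homogeneous quasimorphism $\phi:\Aut D^b(X)\to\bbR$ of defect at most $76$ such that
$$\tau^-(\Phi)\le\phi(\Phi)\le\tau^+(\Phi)\quad\text{for all }\Phi.$$
\end{theo}

In particular $\phi([m])=m$. A homogeneous quasimorphism is bounded on commutators by its defect \cite{Cg}. Hence we obtain an inequality of Milnor--Wood type, with a constant that does not depend on the surface.

\begin{cor}
If the shift $[m]$ is a product of $g\ge1$ commutators in $\Aut D^b(X)$ for a smooth complex projective surface $X$, then $|m|\le76(2g-1)$.
\end{cor}

One cannot always take $\phi=\tau$.

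\begin{theo}\label{not-tau}
Let $X$ be a smooth complex projective surface with spherical objects $S_1,S_2$ such that $\RHom(S_1,S_2)=0$. Then $\tau$ is not a quasimorphism on $\Aut D^b(X)$. This applies to every K3 surface which contains a smooth rational curve.
\end{theo}

Fan and Filip proved that $\tau$ is a quasimorphism for elliptic curves, abelian surfaces and varieties with ample or anti-ample canonical bundle. Fan \cite{Fa} extended this to all abelian varieties. Shifting numbers of certain products of spherical twists on K3 surfaces are computed in \cite{Tw}.

The main case of Theorem \ref{main} is that of K3 surfaces (= Theorem \ref{K3}). Here a natural candidate for $\phi$ is the rotation number on a covering group of $SO(2,\rho)$, see \cite{FF}. It can be pulled back to the autoequivalences which preserve Bridgeland's component of the space of stability conditions. That all autoequivalences do so is part of Bridgeland's conjecture \cite{Br}, which Bayer and Bridgeland \cite{BB} proved for Picard rank $\rho=1$. Our proof works for all $\rho$ and does not use Bridgeland stability.

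The idea is to compare two objects by the degree in which their Ext groups survive a generic noncommutative deformation. The Riemann--Roch theorem in Hochschild homology shows that the deformation space is smooth. So this degree is well defined and is preserved by equivalences. We then estimate it on a deformation which has no spherical objects.

Removing spherical objects by a non-projective formal deformation is an idea of Huybrechts, Macr\`\i\ and Stellari \cite{HMS2},\cite{HMS3}. Reinecke \cite{Re} adapted it to twisted surfaces. Proposition \ref{generic-sheaf} is a version of a result in \cite{HMS1}.

The question of Fan and Filip is posed for general triangulated categories, and we do not settle it in that generality. Part 1 treats K3 surfaces. Part 2 derives the remaining cases from known results on Fourier--Mukai transforms and proves Theorem \ref{not-tau}.

\part{The quasimorphism for K3 surfaces}

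\section{Shifting numbers}

In this section $X$ is any smooth projective surface over $\bbC$. We take the generator $G$ to be a vector bundle. For $0\ne E\in D^b(X)$ let $I(E)\subset\bbR$ be the smallest interval containing all $k$ with $\cH^{-k}(E)\neq0$.

\begin{lemma}\label{range}
There is a constant $C$ such that for all $\Phi\in\Aut D^b(X)$ and $x\in X$:

(a) the endpoints of $I(\Phi G)$ are within $C$ of $\epsilon^-(\Phi G)$ and $\epsilon^+(\Phi G)$;

(b) $I(\Phi\cO_x)\subset I(\Phi G)+[-C,C]$.

In particular $\frac1nI(\Phi^nG)$ tends to $[\tau^-(\Phi),\tau^+(\Phi)]$.
\end{lemma}

\begin{proof}
The bundle $G^\vee\boxtimes G$ is a split generator of $D^b(X\times X)$. So $\cO_\Delta$ is a summand of an iterated extension of objects $(G^\vee\boxtimes G)[j]$ with $|j|\le C$, for some $C\ge2$. Hence every $E\in D^b(X)$ is a summand of an iterated extension of the objects
$$\RHom(G,E)\otimes G[j],\qquad |j|\le C.$$
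Take $E=\cO_x$ and apply $\Phi$ to get (b). For general $E$ we get
$$I(E)\subset[\epsilon^-(E)-C,\ \epsilon^+(E)+C].$$
The hypercohomology spectral sequence gives $\epsilon^\pm(E)\in I(E)+[-2,2]$. This proves (a).
\end{proof}

\begin{defi}
A {\rm shifting quasimorphism} is a homogeneous quasimorphism $\phi$ on $\Aut D^b(X)$ with $\tau^-\le\phi\le\tau^+$.
\end{defi}

\begin{cor}\label{criterion}
Let $c$ be a quasimorphism on $\Aut D^b(X)$ of defect at most $D$. Assume that for each $\Phi$ there is $x\in X$ with $c(\Phi)\in I(\Phi\cO_x)+[-3,3]$. Then $\phi(\Phi)=\lim c(\Phi^n)/n$ is a shifting quasimorphism of defect at most $2D$.
\end{cor}

\begin{proof}
For any quasimorphism this limit exists, is homogeneous, and has at most twice the defect \cite[Ch.~2]{Cg}. The inequalities follow from Lemma \ref{range}.
\end{proof}

\section{Point-like objects on K3 surfaces}

Until the end of Part 1, $X$ is a projective K3 surface. We write $\ext^i$ for $\dim\Ext^i$. The Mukai lattice $N=\bbZ\oplus\Pic X\oplus\bbZ$ has the even form
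$$((r,\ell,s),(r',\ell',s'))=\ell\cdot\ell'-rs'-r's.$$
The Mukai vector $v(E)=(r,c_1,ch_2+r)$ satisfies $\chi(E,F)=-(v(E),v(F))$. Put $\pt=v(\cO_x)=(0,0,1)$. A {\it root} is an element of $N$ of square $-2$.

\begin{defi}
An object $E\in D^b(X)$ is {\rm point-like} if $\Ext^{<0}(E,E)=0$, $\Hom(E,E)=\bbC$ and $v(E)$ is nonzero and isotropic. It is {\rm short} if $I(E)\subset[-1,1]$.

A {\rm point class} is a vector $\pm v(\Phi\cO_y)$, where $\Phi:D^b(Y)\to D^b(X)$ is an equivalence, $Y$ is a K3 surface and $y\in Y$.

Isotropic vectors $v,w\in N$ are {\rm in general position} if $(v,w)\ne0$ and the plane $\bbQ v+\bbQ w$ contains no root. We say the same of point-like objects with these Mukai vectors.
\end{defi}

A point-like object has $\ext^1(E,E)=2$ and $\ext^2(E,E)=1$.

We need the following theorem of Mukai and Yoshioka; see \cite{Mu}, \cite{Yo} and \cite[Ch.~10, 16]{Hu2}. {\it Every primitive isotropic $w\in N$ of positive rank is the Mukai vector of a stable, hence point-like, sheaf. If moreover $(w,N)=\bbZ$, then $w$ is a point class.}

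\begin{lemma}\label{short}
For every primitive isotropic $v\in N$ there is a short point-like object with Mukai vector $\pm v$.
\end{lemma}

\begin{proof}
If $v$ has nonzero rank, take a stable sheaf. Otherwise choose a line bundle $L$ with $(v,v(L))\ne0$. The reflection of $v$ in $v(L)$ has nonzero rank, so up to sign it is the Mukai vector of a stable sheaf $F$. The spherical twist
$$T_L(F)=\operatorname{Cone}(\RHom(L,F)\otimes L\to F)$$
is the required object.
\end{proof}

\begin{lemma}\label{lattice}
Let $g_1,\dots,g_k$ be isometries of $N$. There is a point-like sheaf $W$ such that $v(W)$ is a point class in general position with every $g_i(\pt)$.
\end{lemma}

\begin{proof}
We may assume that one of the $g_i$ is the identity. Let $Q$ be the quadric of isotropic lines in $N\otimes\bbQ$. It is smooth of positive dimension and has a rational point, so it satisfies weak approximation.

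Let $H$ be an ample class, $H^2=2d$. There are infinitely many odd primes $p$ modulo which $-d$ is a nonresidue. For such $p$ consider the isotropic vector $w=(p^2,pH,d)$. The lattice $(\bbQ_p\pt+\bbQ_pw)\cap(N\otimes\bbZ_p)$ has basis $(p,H,0)$, $\pt$, and its form is $2dx^2-2pxy$. Modulo $p$ this form does not represent $-2$. Also $(\pt,w)\neq0$. Both properties persist for all lines in a neighbourhood $\Omega_p\subset Q(\bbQ_p)$ of $[w]$.

Choose distinct such primes $p_1,\dots,p_k$ not dividing the discriminant of $N$. By weak approximation there is a primitive isotropic $w\in N$ with the following properties. First, $[w]\in g_i(\Omega_{p_i})$ for all $i$. Second, for each prime $q$ dividing the discriminant, $[w]$ is so close to $[(1,0,0)]$ in $Q(\bbQ_q)$ that $q\nmid(w,\pt)$.

The first property puts $w$ in general position with all $g_i(\pt)$. In particular its rank is nonzero, and we may take it positive. The second property and primitivity give $(w,N)=\bbZ$. Let $W$ be a stable sheaf with $v(W)=w$.
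\end{proof}

\section{Generic Ext groups}\label{generic-ext}

Put $R=\bbC[[t]]$ and $K=\bbC((t))$.

\subsection{Deformations which keep two objects}
Let $\cA$ be a small DG category over $\bbC$ with two marked objects $E,F$. Assume that $\cA(E,F)$ has finite dimensional total cohomology. Let $C^\bullet(\cA)$ be the Hochschild cochain complex. Taking the components of arity zero at $E$ and $F$ is a surjective map of complexes. Define
\begin{equation}\label{def-g}
\fg(\cA)=\ker\big(C^\bullet(\cA)\to\cA(E,E)\oplus\cA(F,F)\big)[1].
\end{equation}
This is a DG Lie subalgebra of $C^\bullet(\cA)[1]$. The component of arity one gives a morphism of DG Lie algebras
$$\fg(\cA)\to\End_\bbC(\cA(E,F)),\qquad\mu\mapsto\mu_1.$$
Indeed, each additional term in the differential or the bracket involves a component of arity zero at $E$ or $F$.

A Maurer--Cartan element $\mu\in t\,\fg^1(\cA)[[t]]$ is a curved $A_\infty$-deformation of $\cA$ over $R$ whose curvature vanishes at $E$ and $F$. It gives the complex $(\cA(E,F)[[t]],d+\mu_1)$. By homological perturbation this is homotopy equivalent to a finite free complex on $H^\bullet\cA(E,F)\otimes R$. Put
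$$b^i(\mu)=\dim_KH^i(\cA(E,F)[[t]],d+\mu_1)\otimes_RK.$$
These numbers depend only on the gauge class of $\mu$. Let $\Sigma(\cA)$ be the set of all sequences $(b^i(\mu))_{i\in\bbZ}$.

\medskip

\noindent{\bf Properties of $\Sigma$.}

\medskip

\noindent 1. If $\cA\subset\cB$ is a full subcategory containing $E,F$, then $\Sigma(\cB)\subset\Sigma(\cA)$. This follows by restricting cochains.

\medskip

\noindent 2. If moreover the restriction $C^\bullet(\cB)\to C^\bullet(\cA)$ is a quasi-isomorphism, then $\Sigma(\cB)=\Sigma(\cA)$. Indeed, $\fg(\cB)\to\fg(\cA)$ is then a quasi-isomorphism, so it is bijective on gauge classes \cite{GM}. The hypothesis holds if $\cA$ split-generates $\cB$. It also holds if $\cB$ consists of cofibrant DG modules over an algebra and $\cA$ contains the free module of rank one \cite[\S4]{LV}.

\medskip

\noindent 3. The set $\Sigma(\cA)$ is unchanged by quasi-isomorphisms which are the identity on objects. To see this, note that the definition makes sense for $A_\infty$-categories and is invariant under $A_\infty$-isomorphisms. So it suffices to compare $\cA$ with its minimal model. Up to $A_\infty$-isomorphism, $\cA$ is the sum of the minimal model and acyclic complexes with no higher operations. Thus a deformation of the minimal model gives one of $\cA$. Conversely, a curved deformation of $\cA$ transfers to the minimal model by the tree formulas \cite[\S5.4]{FOOO}. On the full subcategory $\{E,F\}$ no curvature occurs in these formulas. So both constructions preserve the numbers $b^i$.

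\medskip

For $E,F\in D^b(X)$ let $\Sigma(E,F)=\Sigma(\cA)$, where $\cA$ is the full DG subcategory on the three objects $G,E,F$. By Properties 2 and 3 this is independent of $G$ and of the chosen complexes. An equivalence $\Phi:D^b(X)\to D^b(Y)$ is a Fourier--Mukai functor by Orlov's theorem, so it lifts to DG enhancements. Therefore $\Sigma(\Phi E,\Phi F)=\Sigma(E,F)$.

\subsection{The generic degree}

\begin{prop}\label{least}
Let $E,F$ be point-like with $\chi(E,F)\ne0$. Then $\Sigma(E,F)$ has a least element $(e^i(E,F))_i$ for the termwise order, and this element is nonzero.
\end{prop}

\begin{proof}
Let $\cA$ be as above and $\fg=\fg(\cA)$. By \eqref{def-g} the space $H^1(\fg)$ is finite dimensional, and there is an exact sequence
$$HH^2(X)\stackrel{ev}{\longrightarrow}\Ext^2(E,E)\oplus\Ext^2(F,F)\to H^2(\fg)\to HH^3(X).$$
Here $HH^3(X)=H^2(T_X)\oplus H^1(\Lambda^2T_X)=0$.

We claim that $ev$ is onto. A trivialization of $\omega_X$ identifies $HH^2(X)$ with the dual of $HH_0(X)$. The Serre dual of $ev$ then sends the identities of $E$ and $F$ to the Euler classes $\Eu(E),\Eu(F)\in HH_0(X)$. This is the description of these classes in \cite{Cal}, where they are called Chern characters. So we must show that they are linearly independent. By the Hirzebruch--Riemann--Roch theorem for Hochschild homology \cite[\S3]{Lu} (see also \cite{Cal}), there is a bilinear pairing on $HH_0(X)$ with
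$$\langle\Eu(A^\vee),\Eu(B)\rangle=\chi(A,B).$$
The matrix of $\chi$ on $E,F$ has zeros on the diagonal and $\chi(E,F)\neq0$ off it. It is invertible, which proves the claim.

Thus $H^2(\fg)=0$. So there is a versal Maurer--Cartan element over a power series ring $S=\bbC[[z_1,\dots,z_m]]$: every $\mu$ over $R$ is gauge equivalent to its image under a local homomorphism $S\to R$. As before, the versal element gives a finite free complex $M$ over $S$, and $b^i(\mu)=\dim H^i(M\otimes_SK)$. The ranks of the differentials of $M\otimes_SK$ are at most their ranks over the fraction field of $S$. Equality holds in all degrees if $S\to R$ kills none of their nonzero minors. Such a homomorphism exists, and it gives the least element. This element is nonzero because $\sum(-1)^ie^i(E,F)=\chi(E,F)$.
\end{proof}

\begin{defi}
In this situation the {\rm generic degree} $\delta(E,F)$ is the least $i$ with $e^i(E,F)\ne0$.
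\end{defi}

The generic degree is preserved by equivalences. Comparing with $\mu=0$ we see that
\begin{equation}\label{nonzero}
\Ext^{\delta(E,F)}(E,F)\ne0.
\end{equation}
In particular
\begin{equation}\label{short-bound}
-2\le\delta(E,F)\le4\quad\text{if $E$ and $F$ are short.}
\end{equation}

\section{Twisted formal deformations}

\subsection{Lifting of objects}
The pairing $H^1(T_X)\times H^1(\Omega_X)\to H^2(\cO_X)$ is perfect and $\Pic X$ is countable. So we can choose $\kappa\in H^1(T_X)$ with $\kappa\cdot c_1(L)\ne0$ for all nontrivial $L\in\Pic X$. Fix a formal deformation $\cX$ of $X$ over $R$ with Kodaira--Spencer class $\kappa$. No nontrivial line bundle on $X$ lifts to $\cX$.

Choose a basis of $\Pic X$ and a finite affine cover $\{U_i\}$ trivializing its members. For each member $L$, lift its transition functions to units on $\cX$. Their coboundary is a \v Cech $2$-cocycle $\exp(a_L)$, where $a_L$ has values in $t\cO_\cX$. Extend $L\mapsto a_L$ linearly. For $B\in\Pic X\otimes\bbQ$, a {\it $B$-twisted} sheaf on $\cX$ is a sheaf twisted by the cocycle $\exp(a_B)$. Its reduction modulo $t$ is an ordinary sheaf on $X$. By construction every line bundle $L$ lifts to an $L$-twisted line bundle.

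We also use the base change $\cX_\Lambda$ to the $t$-adic ring $\Lambda=\bbC[s][[t]]$. There the same definition makes sense for $B\in\Pic X\otimes\bbC[s]$.

Both formal schemes are regular. So bounded twisted complexes with coherent cohomology are perfect. For two such complexes with the same twist, $\RHom$ is a perfect complex over the base ring \cite[3.4.2]{EGA}, and it commutes with derived reduction modulo $t$. A {\it lift} of $E\in D^b(X)$ is such a complex whose derived reduction is $E$ (respectively $E\otimes\bbC[s]$).

\begin{lemma}\label{lift}
Let $E\in D^b(X)$ have rank $r$.

(a) If $E$ has a $B$-twisted lift to $\cX$, then $c_1(E)=rB$.

(b) If $E$ is point-like and $c_1(E)=rB$, then $E$ has a $B$-twisted lift. This holds both on $\cX$ and on $\cX_\Lambda$.
\end{lemma}

\begin{proof}
(a) The determinant of the lift is an $rB$-twisted lift of $\det E$. If $n>0$ and $nB$ is integral, it follows that the line bundle of class $n(c_1(E)-rB)$ has an untwisted lift. So this class is zero.

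(b) Suppose that $E_n$ is a lift modulo $t^{n+1}$. The obstruction to lifting one step further lies in $\Ext^2(E,E)$, tensored with $\bbC[s]$ in the second case. Its trace is the obstruction to lifting $\det E_n$. These facts are proved in \cite{LO} for perfect complexes on ringed topoi. They apply here because twisted complexes are the complexes of weight one on the associated $\mathbb G_m$-gerbe.

Since $H^1(\cO_X)=0$, the $rB$-twisted lifts of $\det E$ are unique at each order. By assumption there is one to all orders, so $\det E_n$ lifts. The trace $\Ext^2(E,E)\to H^2(\cO_X)$ is dual to $\bbC\to\Hom(E,E)$, hence bijective. So the obstruction vanishes. The derived inverse limit of the $E_n$ is the required lift.
\end{proof}

\begin{lemma}\label{compare}
Let $\cE,\cF$ be $B$-twisted lifts to $\cX$ of $E,F\in D^b(X)$. Then the sequence of numbers $\dim_K\Ext^i(\cE,\cF)\otimes_RK$ belongs to $\Sigma(E,F)$.
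\end{lemma}

\begin{proof}
The generator $G$ need not lift, so we use the algebra of the cover in its place. For a nonempty set $I$ of indices put $U_I=\bigcap_{i\in I}U_i$. Let
$$P_R=\bigoplus_{I\subset J}\cO_\cX(U_J)$$
be the incidence algebra, with the product for $I\subset J\subset J'$ twisted by the value of $\exp(a_B)$ on the least elements of $I,J,J'$. This is a flat deformation of the untwisted incidence algebra $P=P_R/t$.

Derived sections over the $U_I$ turn a twisted complex into a complex of $P_R$-modules. On perfect complexes this functor is fully faithful, because on both sides $\RHom$ is the homotopy limit over $I$ of the complexes $\RHom$ on $U_I$. It commutes with reduction modulo $t$, where it gives the corresponding embedding $D^b(X)\to D(P)$.

Represent $\cE,\cF$ by semi-free $P_R$-modules and $E,F$ by their reductions. Represent $G$ by a semi-free $P$-module. Let $\cB$ be the DG category on $P,G,E,F$, and let $\cB'$ be its full subcategory on $P,E,F$.

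The Hom complexes between $P_R,\cE,\cF$ have no $t$-torsion and reduce to those of $\cB'$. So their $t$-adic completions form a deformation of $\cB'$ without curvature. Completion does not change the cohomology of the perfect complex $\RHom(\cE,\cF)$. Thus our sequence lies in $\Sigma(\cB')$. By Properties 2 and 1,
$$\Sigma(\cB')=\Sigma(\cB)\subset\Sigma(E,F).\qedhere$$
\end{proof}

\subsection{The general fibre}
Fix $B\in\Pic X\otimes\bbQ$. Let $\cD_K$ be the category of $B$-twisted perfect complexes on $\cX$, with morphisms tensored with $K$ (compare \cite{HMS3},\cite{Re}). It is triangulated and has a bounded t-structure. The heart $\cC_K$ is the quotient of the noetherian category of twisted coherent sheaves by those killed by a power of $t$.

The trace pairing
$$\RHom(\cE,\cF)\otimes_R\RHom(\cF,\cE)\to H^2(\cO_\cX)[-2]\simeq R[-2]$$
is perfect, since it is so modulo $t$. Thus $[2]$ is a Serre functor on $\cD_K$. In particular objects of $\cC_K$ have Ext groups only in degrees $0,1,2$.

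Define $v(\cE)$ as the Mukai vector of the derived reduction. It vanishes on sheaves killed by $t$, so it is an additive function on $\cD_K$. We still have $\chi(\cE,\cF)=-(v(\cE),v(\cF))$. Hence
\begin{equation}\label{ext1}
\ext^1(A,A)=v(A)^2+2\dim_K\End(A)\quad\text{for }A\in\cC_K.
\end{equation}
Objects of $\cC_K$ have nonnegative rank. By Lemma \ref{lift}(a) all Mukai vectors lie in the plane
$$\Pi_B=\{(r,rB,s):r,s\in\bbQ\}.$$

We recall Mukai's lemma \cite{Mu}, in the form given in \cite{BB}.

\begin{lemma}\label{mukai}
If $A\to E\to A'$ is an exact triangle in $\cD_K$ with $\Hom(A,A')=0$, then
$$\ext^1(A,A)+\ext^1(A',A')\le\ext^1(E,E).$$
\end{lemma}

\begin{proof}
Consider the space of morphisms from the triangle to its shift by $1$. It injects into $\Ext^1(E,E)$ because $\Hom(A,A')=0$. It surjects onto $\Ext^1(A,A)\oplus\Ext^1(A',A')$ because $\Ext^2(A',A)=\Hom(A,A')^*=0$.
\end{proof}

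\begin{prop}\label{generic-sheaf}
Assume that $\Pi_B$ contains no root. Let $\cE$ be a $B$-twisted lift to $\cX$ of a point-like object. Then there is a unique integer $m(\cE)$ with $\cE\in\cC_K[m(\cE)]$.
\end{prop}

\begin{proof}
Call $A\in\cC_K$ {\it torsion free} if it has no nonzero subobject of rank zero. For $v(A)=(r,rB,s)$ put $n(A)=rB^2/2-s$. The function $n$ is additive, and $v(A)^2=2r\,n(A)$.

\medskip

\noindent Step 1. We show that $n(A)\ge0$ for nonzero torsion free $A$.

We prove this simultaneously over all fields $K_j=\bbC((t^{1/j}))$, using the base change of $\cX$ to $\bbC[[t^{1/j}]]$. Pullback along such a base change preserves Mukai vectors. Pushforward is exact and faithful, and multiplies Mukai vectors by the degree. So Mukai vectors over $K_j$ still lie in $\Pi_B$. Pullback also preserves torsion freeness, because the pushforward of the pullback of $A$ is a sum of copies of $A$.

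We use induction on the rank. If $\End(A)$ is one dimensional, then $v(A)^2\ge-2$ by \eqref{ext1}. Since $v(A)$ is not a root and $N$ is even, $v(A)^2\ge0$. Hence $n(A)\ge0$. If $\End(A)$ has larger dimension, then it acquires zero divisors over some $K_j$, because $\bigcup K_j$ is algebraically closed. Over that field $A$ has a nonzero endomorphism which is not injective. Its kernel and image are torsion free of smaller rank, and we conclude by additivity.

\medskip

\noindent Step 2. Every nonzero $A\in\cC_K$ has $\ext^1(A,A)\ge2$.

If $A$ is torsion free or has rank zero, then $v(A)^2\ge0$ and we apply \eqref{ext1}. In general let $T\subset A$ be the maximal subobject of rank zero. Then $A/T$ is torsion free and $\Hom(T,A/T)=0$. Apply Lemma \ref{mukai}.

\medskip

\noindent Step 3. The object $\cE$ is nonzero in $\cD_K$ because $v(\cE)\ne0$. By semicontinuity $\ext^1(\cE,\cE)\le2$. Lemma \ref{mukai} applied to the truncations of $\cE$ gives
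$$\sum_i\ext^1(H^i\cE,H^i\cE)\le2.$$
By Step 2 exactly one $H^i\cE\in\cC_K$ is nonzero.
\end{proof}

\begin{cor}\label{estimate}
Assume that $\Pi_B$ contains no root. Let $E,F$ be point-like with $\chi(E,F)\ne0$, and let $\cE,\cF$ be $B$-twisted lifts to $\cX$. Then
$$\delta(E,F)\in m(\cE)-m(\cF)+[0,2].$$
\end{cor}

\begin{proof}
The groups $\Ext^i(\cE,\cF)\otimes K$ vanish for $i$ outside this interval. By Lemma \ref{compare} and Proposition \ref{least}, so do the numbers $e^i(E,F)$.
\end{proof}

\subsection{Changing the twist}

\begin{lemma}\label{interpolate}
Let $B_0,B_1\in\Pic X\otimes\bbQ$ be such that $\Pi_{B_0}$ and $\Pi_{B_1}$ contain no root. Let $E$ be point-like with $v(E)=\pm\pt$. Then $E$ has a $B_0$-twisted lift $\cE_0$ and a $B_1$-twisted lift $\cE_1$ with $m(\cE_0)=m(\cE_1)$.
\end{lemma}

\begin{proof}
The rank and the first Chern class of $E$ are zero. So by Lemma \ref{lift}(b) there is a lift $\cE$ to $\cX_\Lambda$ twisted by $(1-s)B_0+sB_1$. Let $\cE_0,\cE_1$ be its derived restrictions to $s=0$ and $s=1$.

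We claim that for $i\ne-m(\cE_0)$ the sheaf $\cH=\cH^i(\cE)$ is killed by a nonzero element of $\Lambda$. The sheaf $\cH/s\cH$ embeds in $\cH^i(\cE_0)$, so $t^k\cH\subset s\cH$ for some $k$. The $s$-power torsion of $\cH$ is killed by a single power of $s$, so we may divide it out. Then $t^k=sf$ for some $f\in\End(\cH)$. Since $\End(\cH)$ is a finite $\Lambda$-module, there is a relation $f^d+\lambda_1f^{d-1}+\dots+\lambda_d=0$ with $\lambda_j\in\Lambda$. Hence $\cH$ is killed by
$$t^{kd}+\lambda_1st^{k(d-1)}+\dots+\lambda_ds^d,$$
which is nonzero modulo $s$. This proves the claim. Replacing $s$ by $s-1$ gives the same conclusion for $i\ne-m(\cE_1)$.

If $m(\cE_0)\ne m(\cE_1)$, it follows that the identity of $\cE$ is killed by a nonzero element of $\Lambda$. But the perfect complex $\RHom(\cE,\cE)$ has Tor amplitude in $[0,2]$, since this holds modulo $t$. So $\Hom(\cE,\cE)$ is a torsion free $\Lambda$-module. This is a contradiction.
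\end{proof}

\begin{prop}\label{key}
Let $v$ be a point class and let $E,E'$ be point-like objects with Mukai vectors $\pm v$. Let $W_0,W_1$ be point-like objects, each in general position with $E$. Then
\begin{align*}
|\delta(E,W_0)-\delta(E,W_1)-\delta(E',W_0)+\delta(E',W_1)|&\le4,\\
|\delta(W_0,E)-\delta(W_1,E)-\delta(W_0,E')+\delta(W_1,E')|&\le4.
\end{align*}
\end{prop}

\begin{proof}
The statement is invariant under equivalences, so we may assume that $v=\pt$. Then $W_j$ has nonzero rank $r_j$. Put $B_j=c_1(W_j)/r_j$. The plane $\Pi_{B_j}$ is spanned by $\pt$ and $v(W_j)$, so it contains no root. By Lemma \ref{lift}(b) we can fix a $B_j$-twisted lift $\cW_j$ of $W_j$.

Lift $E$ as in Lemma \ref{interpolate} and apply Corollary \ref{estimate} twice. We get
$$\delta(E,W_0)-\delta(E,W_1)\in m(\cW_1)-m(\cW_0)+[-2,2].$$
The same holds for $E'$, with the same right hand side. This gives the first inequality. The second is proved in the same way.
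\end{proof}

\section{Construction of the quasimorphism}

\begin{theo}\label{K3}
Let $X$ be a complex projective K3 surface. Then $\Aut D^b(X)$ has a shifting quasimorphism of defect at most $76$.
\end{theo}

\begin{proof}
Fix $x\in X$. For each $\Phi\in\Aut D^b(X)$ use Lemma \ref{lattice} to choose a short point-like object $W_\Phi$ in general position with $\Phi\cO_x$. Put
$$d(\Phi)=\delta(W_\Phi,\Phi\cO_x).$$

\noindent Step 1. If $W$ is any short point-like object in general position with $\Phi\cO_x$, then
\begin{equation}\label{independent}
|\delta(W,\Phi\cO_x)-d(\Phi)|\le10.
\end{equation}
Indeed, Lemma \ref{short} gives a short point-like $S$ with $v(S)=\pm v(\Phi\cO_x)$. By Proposition \ref{key} the left hand side is at most $4+|\delta(W,S)-\delta(W_\Phi,S)|$. The last term is at most $6$ by \eqref{short-bound}.

\medskip

\noindent Step 2. Let $\Phi,\Psi\in\Aut D^b(X)$. By Lemma \ref{lattice} there is a point-like sheaf $W$ in general position with both $\Phi\cO_x$ and $\Phi\Psi\cO_x$, such that $v(W)$ is a point class. Put $F=\Phi^{-1}W$. Then $v(F)$ is a point class, and $F$ is in general position with $\cO_x$ and $\Psi\cO_x$. Choose a short point-like $S$ with $v(S)=\pm v(F)$. Proposition \ref{key} gives
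$$|\delta(F,\Psi\cO_x)-\delta(F,\cO_x)-\delta(S,\Psi\cO_x)+\delta(S,\cO_x)|\le4.$$
Since $\delta$ is invariant under $\Phi$,
$$\delta(F,\Psi\cO_x)=\delta(W,\Phi\Psi\cO_x),\qquad\delta(F,\cO_x)=\delta(W,\Phi\cO_x).$$
So by \eqref{independent} the first three terms are within $10$ of $d(\Phi\Psi)$, $d(\Phi)$ and $d(\Psi)$ respectively. The fourth has absolute value at most $4$ by \eqref{short-bound}. Hence
$$|d(\Phi\Psi)-d(\Phi)-d(\Psi)|\le38.$$

\noindent Step 3. By \eqref{nonzero} we have $\Ext^{d(\Phi)}(W_\Phi,\Phi\cO_x)\ne0$. Since $W_\Phi$ is short, this forces
$$-d(\Phi)\in I(\Phi\cO_x)+[-3,3].$$
It remains to apply Corollary \ref{criterion} to $c=-d$.
\end{proof}

\part{Arbitrary surfaces}

\section{Proof of Theorem \ref{main}}

Now $X$ is any smooth complex projective surface.

\subsection{Surfaces on which general points go to sheaves}
Consider the following condition on an autoequivalence $\Phi$.

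\medskip

\noindent $(*)$ There are a dense open $U_\Phi\subset X$ and an integer $c(\Phi)$ such that $\Phi\cO_x[-c(\Phi)]$ is a sheaf for all $x\in U_\Phi$. For every dense open $U\subset X$ the set $\bigcup_{x\in U}\Supp\Phi\cO_x$ is dense.

\begin{lemma}\label{easy}
If all autoequivalences of $D^b(X)$ satisfy $(*)$, then there is a shifting quasimorphism of defect at most $4$.
\end{lemma}

\begin{proof}
Given $\Phi$ and $\Psi$, choose $x\in U_\Phi\cap U_{\Psi\Phi}$ such that the support of the sheaf $A=\Phi\cO_x[-c(\Phi)]$ contains a point $y\in U_\Psi$. Then
$$\Hom(\Psi A,\Psi\cO_y)=\Hom(A,\cO_y)\ne0.$$
The objects $\Psi A$ and $\Psi\cO_y$ are sheaves shifted by $c(\Psi\Phi)-c(\Phi)$ and $c(\Psi)$ respectively. Hence $0\le c(\Psi)+c(\Phi)-c(\Psi\Phi)\le2$. Apply Corollary \ref{criterion}.
\end{proof}

\begin{prop}\label{star}
If $X$ is abelian, or if $K_X$ is not numerically trivial, then all autoequivalences of $D^b(X)$ satisfy $(*)$.
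\end{prop}

\begin{proof}
On an abelian surface all the objects $\Phi\cO_x$ are sheaves up to one common shift, and their supports are translates of each other \cite{BM1},\cite[Ch.~9]{Hu1}. More precisely, the support of the kernel is a translate of an abelian subvariety of $X\times X$ which maps onto both factors. This gives $(*)$.

On any surface, suppose that some $\Phi\cO_x$ has finite support. Then there are an integer $m$, a dense open $U$ and a morphism $g:U\to X$ with $\Phi\cO_x\simeq\cO_{g(x)}[m]$ for $x\in U$ \cite[Lemma 4.5, Cor.~6.14]{Hu1}. The map $g$ is injective, hence dominant, so $(*)$ holds.

Now let $K_X$ be numerically nontrivial. Suppose first that $X$ has no relatively minimal elliptic fibration. Uehara's trichotomy \cite{Ue} says that in this case every component of the support of the kernel of $\Phi$ which dominates the first factor has dimension $2$. So the previous paragraph applies.

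It remains to treat a relatively minimal elliptic fibration $f:X\to C$. By the canonical bundle formula $\omega_X^m\simeq f^*M$ for some $m\in\bbZ$ and a very ample $M$. Since $\Phi$ commutes with the Serre functor, it induces a linear automorphism $\Phi_*$ of
$$V=H^0(X,\omega_X^m)=H^0(C,M),$$
compatible with the action of sections as maps $E\to E\otimes\omega_X^m$ \cite[\S6.1]{Hu1}. For $b\in C$ let $V_b\subset V$ be the hyperplane of sections vanishing at $b$.

The hyperplane $\Phi_*V_{f(x)}$ acts by zero on $\Phi\cO_x$. Hence it equals $V_b$ for a unique $b\in C$, and $b$ determines $f(x)$. The cohomology sheaves $\cH^i$ of $\Phi\cO_x$ are therefore sheaves on the fibre $f^{-1}(b)$. For general $x$ this fibre is a smooth elliptic curve, on which $\omega_X$ is trivial. Then $\chi(\cH^i,\cH^i)=0$, and Serre duality gives $\ext^1(\cH^i,\cH^i)=2\dim\End(\cH^i)$. On a smooth surface one has \cite{BM1}
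$$\sum_i\ext^1(\cH^i,\cH^i)\le\ext^1(\Phi\cO_x,\Phi\cO_x)=2.$$
So $\Phi\cO_x$ is a shifted sheaf. The shift is constant on a dense open set by generic flatness.

If some $\Phi\cO_x$ has finite support, we have already proved $(*)$. Otherwise the general $\Phi\cO_x$ is supported on a whole smooth fibre. Infinitely many fibres occur as $x$ runs over any dense open set, so $(*)$ holds again.
\end{proof}

\subsection{Enriques and bielliptic surfaces}
By Theorem \ref{K3}, Lemma \ref{easy}, Proposition \ref{star} and the classification of surfaces, only these two cases remain.

Let $\pi:\tilde X\to X$ be the canonical cover. It is a K3 or an abelian surface, so $\Aut D^b(\tilde X)$ has a shifting quasimorphism $\tilde\phi$ of defect at most $76$. Let $\Gamma$ be the group of pairs of autoequivalences $(\Phi,\tilde\Phi)$ with $\pi^*\Phi\simeq\tilde\Phi\pi^*$. Bridgeland and Maciocia \cite{BM2} proved that the projection $\Gamma\to\Aut D^b(X)$ is onto.

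The bundle $\pi^*G$ is a split generator, and $I(\tilde\Phi^n\pi^*G)=I(\Phi^nG)$. By Lemma \ref{range} we get $\tau^\pm(\tilde\Phi)=\tau^\pm(\Phi)$. In particular $\tilde\phi$, viewed as a function on $\Gamma$, vanishes on the kernel $\Gamma_0$ of the projection. For $g\in\Gamma$ and $h\in\Gamma_0$ we have $(gh)^n\in g^n\Gamma_0$. Hence $n|\tilde\phi(gh)-\tilde\phi(g)|\le76$ for all $n>0$. So $\tilde\phi$ descends to a shifting quasimorphism on $\Aut D^b(X)$ with the same bound on the defect. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{not-tau}}

Let $T_1,T_2$ be the twists in $S_1,S_2$. They commute, and $T_iS_i=S_i[-1]$, $T_iS_j=S_j$ for $i\ne j$ \cite{ST}. Applying powers of $T_i$ to the defining triangle of the twist gives triangles
\begin{equation}\label{twist}
\RHom(S_i,E)\otimes S_i[-k]\to T_i^kE\to T_i^{k+1}E,\qquad k\in\bbZ.
\end{equation}

Let $\Phi=T_1^aT_2^b$. We have $\RHom(S_1,T_2^kG)=\RHom(S_1,G)$ for all $k$. So \eqref{twist} and Lemma \ref{range} show that $[\tau^-(\Phi),\tau^+(\Phi)]$ lies in the convex hull of $0,-a,-b$. On the other hand $\Phi S_1=S_1[-a]$ and $\Phi S_2=S_2[-b]$. Since $G$ split-generates $S_1$ and $S_2$, the interval contains $-a$ and $-b$. Therefore
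$$\tau(T_1^2T_2^{-1})=\tau(T_1^{-1}T_2^2)=-\tfrac12,\qquad\tau^-(T_1T_2)=-1,\qquad\tau^+(T_1T_2)\le0.$$

Suppose that $\tau^+(T_1T_2)<0$. Then $\Hom(G,(T_1T_2)^nG)=0$ for large $n$. By \eqref{twist} there is a map $G\to(T_1T_2)^nG$ whose cone lies in the thick subcategory generated by $S_1$ and $S_2$. This map is zero, so $G$ lies in that subcategory. Then $D^b(X)$ is the orthogonal sum of the subcategories generated by $S_1$ and by $S_2$. This is impossible for connected $X$ \cite[Prop.~3.10]{Hu1}. Hence $\tau^+(T_1T_2)=0$ and $\tau(T_1T_2)=-\frac12$.

Put $\Phi_1=T_1^2T_2^{-1}$ and $\Phi_2=T_1^{-1}T_2^2$. For $n>0$ we obtain
$$\tau(\Phi_1^n\Phi_2^n)-\tau(\Phi_1^n)-\tau(\Phi_2^n)=\frac n2,$$
so $\tau$ is not a quasimorphism.

Finally, if $C$ is a smooth rational curve on a K3 surface $X$, then one can take $S_1=\cO_X$ and $S_2=\cO_C(-1)$. This proves Theorem \ref{not-tau}.

\end{document}
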